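\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ff}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\mint}{\int_\Omega}
\newcommand{\dert}{\frac{d}{dt}}
\newcommand{\Y}{\mathcal{Y}}

\title[Nonlocal Cahn-Hilliard with reaction terms: a short proof]
{A short proof of well-posedness for convective nonlocal Cahn-Hilliard equations with reaction terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Della Porta and Grasselli on existence, uniqueness and the energy identity for the convective nonlocal Cahn-Hilliard-Oono equation. After inverting the nonlinearity, one regularization turns the problem into a globally Lipschitz ordinary differential equation. Convexity bounds its solutions, and the inequality which gives uniqueness also shows that they converge. The proof needs no Galerkin scheme, no approximation of the data or of the potential, and no compact embedding. It also removes the coercivity and growth assumptions on the potential. We then use the same estimates to recover the well-posedness of the nonlocal inpainting equation and the global attractors of both models.
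\end{abstract}

\maketitle

\section{Introduction}

Phase separation in a binary mixture filling a bounded domain $\Omega\subset\R^d$ is described by the difference $\ff$ of the two concentrations. In the nonlocal theory, which goes back to Giacomin and Lebowitz \cite{GL}, the free energy is
\[
\mathcal{E}(\ff)=\frac14\mint\mint J(x-y)(\ff(x)-\ff(y))^2\,dx\,dy+\mint F(\ff),
\]
with an even kernel $J$ and a double well potential $F$. The corresponding chemical potential is
\begin{equation}\label{mu}
\mu=a\ff-J\ast\ff+F'(\ff),
\end{equation}
where $(J\ast\ff)(x):=\mint J(x-y)\ff(y)\,dy$ and $a:=J\ast1$.

Della Porta and Grasselli \cite{DG} introduced two evolution equations in which this energy is combined with a velocity field $u$, a source $g$ and a reaction. They are the nonlocal Cahn-Hilliard-Oono (CHO) equation
\begin{equation}\label{CHO}
\ff_t+\nabla\cdot(u\ff)+\sigma(\ff-\ff^*)=\Delta\mu+g\qquad\text{in }\Omega\times(0,T),
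\end{equation}
whose local version models diblock copolymers \cite{BO}, and the nonlocal Cahn-Hilliard-Bertozzi-Esedo\={g}lu-Gillette (CHBEG) equation
\begin{equation}\label{CHBEG}
\ff_t+\nabla\cdot(u\ff)+\lambda(x)(\ff-h(x))=\Delta\mu+g\qquad\text{in }\Omega\times(0,T),
\end{equation}
which comes from image inpainting \cite{BEG}. Both are supplemented with
\begin{equation}\label{bc}
\partial_n\mu=0\quad\text{on }\partial\Omega\times(0,T),\qquad \ff(0)=\ff_0\quad\text{in }\Omega.
\end{equation}

The main theorem of \cite{DG}, on which its other results rest, is Theorem~2.2 there: for every $\ff_0$ of finite energy, the CHO problem has a unique weak solution, and this solution satisfies the energy identity. The proof follows Colli, Frigeri and Grasselli \cite{CFG}; see \cite{BH} for earlier work without transport and reaction. One first smooths the data, solves a Galerkin system and passes to the limit by compactness. A second limit, taken from \cite{CFG}, reaches general initial data. The chain rule for the energy is also taken from \cite{CFG}, and uniqueness is a separate argument.

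Later treatments of related problems also use several layers of approximation. Davoli, Scarpa and Trussardi \cite{DST} reach singular potentials by regularizing $F$, and they quote \cite{DG} to solve the regularized problem. Kurima \cite{Ku}, whose work on unbounded domains is the closest to ours, uses two nested approximations and takes the last limit by Cauchy's criterion. For reaction terms with singular potentials or degenerate mobility, which we do not consider, see \cite{GSS,IM,MR}.

Here we take $\rho=a\ff+F'(\ff)$ as the unknown. However fast $F$ grows, $\ff$ is a globally Lipschitz function of $\rho$. If $R$ is the Riesz map of $H^1(\Omega)$, replacing $\ff$ by $w=\ff+\ep R\rho$ in the time derivative and in the reaction therefore gives a globally Lipschitz ODE for $w$. This ODE accepts $\ff_0$, $u$ and $g$ as they are. One convexity inequality, \eqref{key} below, bounds both the initial energy and the mean value of $\rho$. Finally, the mass of $w$ does not depend on $\ep$, so the uniqueness estimate applies to two different values of $\ep$ and gives convergence.

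The devices themselves are classical. The term $\ep R\rho$ is the regularization of DiBenedetto and Showalter \cite{DS}. It amounts to a Yosida approximation in $H^1(\Omega)'$, and our Cauchy estimate is modelled on the usual one for such approximations \cite{Br}. Chain rules are proved by convexity in \cite{AL,Br}. The idea of bounding the mean of the chemical potential by testing with $\ff-\bar\ff$ is found in \cite{KNP}, and uniqueness is proved in the dual norm as in \cite{DG,FG}. Our contribution is to combine them so that one approximation and one limit suffice. No result of these papers is assumed. Besides elementary facts on Sobolev spaces, the main proof uses the contraction principle, Gronwall's lemma and weak compactness in Hilbert spaces.

Section~\ref{secCHO} contains the whole proof of the main theorem. The remaining sections are by-products: Section~\ref{secCHBEG} treats the CHBEG equation and Section~\ref{secGA} the two global attractors.

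\section{Nonlocal CHO equation: Well-posedness}\label{secCHO}

\subsection{Notation}
Let $H=L^2(\Omega)$, with norm $\|\cdot\|$ and scalar product $(\cdot,\cdot)$, and let $V=H^1(\Omega)$, so that $V\subset H\subset V'$. For $w\in V'$ put $\bar w=|\Omega|^{-1}\langle w,1\rangle$. Define $A,R:V\to V'$ by
\[
\langle Av,\psi\rangle=(\nabla v,\nabla\psi),\qquad Rv=Av+\bar v.
\]
By the Poincar\'e-Wirtinger inequality we may norm $V$ by $\|v\|_V^2=\langle Rv,v\rangle=\|\nabla v\|^2+|\Omega|\bar v^2$. Then $R$ is the Riesz map, and the dual norm is given by $\|w\|_*^2=\langle w,R^{-1}w\rangle$. It is equivalent to the norm $\|\cdot\|_\#$ of \cite{DG}. Since $Av=R(v-\bar v)$,
\begin{equation}\label{dual}
\langle Av,R^{-1}w\rangle=\langle w,v-\bar v\rangle=\langle w-\bar w,v\rangle\le\|w\|_*\|\nabla v\|.
\end{equation}

Constants denoted by $c$ do not depend on $T$ or on the initial datum. Constants denoted by $N$ may depend on $T$ and on an upper bound for $\|\ff_0\|+\|F(\ff_0)\|_{L^1}$. Neither depends on $\ep$.

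\subsection{Assumptions and statements}
We assume the following.
\begin{description}
\item[(A1)] $\Omega\subset\R^d$ is a bounded connected open set with Lipschitz boundary.
\item[(A2)] $J\in W^{1,1}(\R^d)$ is even.
\item[(A3)] $F\in C^2(\R)$, and $F''(s)+a(x)\ge c_0>0$ for all $s\in\R$, $x\in\Omega$.
\item[(A4)] $u\in L^2(0,T;L^\infty(\Omega)^d)$, $g\in L^2(0,T;V')$, $\sigma\ge0$ and $\ff^*\in\R$.
\end{description}
By (A2), $a$ is bounded and Lipschitz, and $\psi\mapsto J\ast\psi$ is symmetric on $H$ and bounded from $H$ to $V$.

\begin{remark}
These conditions follow from (H0)--(H8) of \cite{DG}. We do not need the coercivity condition (H3), $F(s)\ge c_1s^2-c_2$ with $c_1>\frac12\|J\|_{L^1}$, or the growth condition (H4), $|F'|^p\le c(1+|F|)$ with $p\in(1,2]$.
\end{remark}

The notion of solution is that of \cite{DG}.

\begin{definition}\label{weak}
A weak solution to \eqref{CHO}, \eqref{bc} is a function
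\[
\ff\in L^\infty(0,T;H)\cap L^2(0,T;V)\cap H^1(0,T;V')
\]
such that $\ff(0)=\ff_0$, the function $\mu$ in \eqref{mu} belongs to $L^2(0,T;V)$, and
\begin{equation}\label{wf}
\langle\ff_t,\psi\rangle+(\nabla\mu,\nabla\psi)+(\sigma(\ff-\ff^*),\psi)=(u\ff,\nabla\psi)+\langle g,\psi\rangle
\end{equation}
for all $\psi\in V$, a.e.\ in $(0,T)$.
\end{definition}

\begin{theorem}\label{main}
Assume (A1)--(A4), and let $\ff_0\in H$ with $F(\ff_0)\in L^1(\Omega)$. For every $T>0$, problem \eqref{CHO}, \eqref{bc} has exactly one weak solution. Moreover, $F(\ff)\in L^\infty(0,T;L^1(\Omega))$, the function $\mathcal{E}(\ff(\cdot))$ is absolutely continuous on $[0,T]$, and, a.e.\ in $(0,T)$,
\begin{equation}\label{EI}
\dert\mathcal{E}(\ff)+\|\nabla\mu\|^2+(\sigma(\ff-\ff^*),\mu)=(u\ff,\nabla\mu)+\langle g,\mu\rangle.
\end{equation}
\end{theorem}

\begin{proposition}\label{cd}
Under the same assumptions, the solutions with initial data $\ff_{1,0}$ and $\ff_{2,0}$ satisfy
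\[
\max_{[0,T]}\|\ff_1-\ff_2\|_*^2\le N\bigl(\|\ff_{1,0}-\ff_{2,0}\|_*^2+|\bar\ff_{1,0}-\bar\ff_{2,0}|\bigr),
\]
where $N$ depends on the initial data only through a bound for $\|\ff_{i,0}\|_*$.
\end{proposition}

\subsection{Proof of Theorem~\ref{main} and of Proposition~\ref{cd}}

\subsubsection{The regularized problem}\label{reg}
Set
\[
G(x,s)=F(s)+\tfrac12a(x)s^2+C_0,\qquad \beta=\partial_sG,\qquad \Phi(\psi)=\mint G(x,\psi(x))\,dx.
\]
Since $\partial_s\beta\ge c_0$, we can fix $C_0$ so that $G\ge1+\frac{c_0}4s^2$. Thus $\Phi:H\to(0,\infty]$ is convex, and $\Phi(\ff_0)\le N$. The inverse $\gamma(x,\cdot)$ of $\beta(x,\cdot)$ is increasing, is $c_0^{-1}$-Lipschitz and vanishes at $F'(0)$. Hence it defines a monotone Lipschitz map $\gamma:H\to H$. Put also
\[
\langle B(t)\psi,v\rangle=(\nabla J\ast\psi+u(t)\psi,\nabla v),\qquad f=g+\sigma\ff^*.
\]
Then $\|B(t)\psi\|_*\le\ell(t)\|\psi\|$, where $\ell=\|\nabla J\|_{L^1}+\|u\|_{L^\infty(\Omega)}\in L^2(0,T)$.

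For $\ep\in[0,1]$, we call \emph{$\ep$-solution} a triple $(w,\ff,\rho)$ with $w\in H^1(0,T;V')$, $\rho\in L^2(0,T;V)$ and
\begin{equation}\label{P}
w'+A\rho+\sigma w=B\ff+f,\qquad w=\ff+\ep R\rho,\qquad\ff=\gamma(\rho),\qquad w(0)=\ff_0.
\end{equation}
For $\ep=0$ the equation is \eqref{wf} with $\rho=\mu+J\ast\ff$. So every weak solution is a $0$-solution.

For $\ep>0$ an $\ep$-solution exists. Indeed, $M=\gamma+\ep R:V\to V'$ is Lipschitz, say with constant $L$, and $\langle Mv_1-Mv_2,v_1-v_2\rangle\ge\ep\|v_1-v_2\|_V^2$. For each $w\in V'$, the map $v\mapsto v-\ep L^{-2}R^{-1}(Mv-w)$ is therefore a contraction of $V$, with ratio $(1-\ep^2L^{-2})^{1/2}$. Hence $M$ is bijective, and $M^{-1}$ is $\ep^{-1}$-Lipschitz. Substituting $\rho=M^{-1}w$ and $\ff=\gamma(M^{-1}w)$ makes \eqref{P} an ODE in $V'$ with global Lipschitz constant $C_\ep(1+\ell(t))$. Picard iteration solves it on all of $[0,T]$, and $w'\in L^2(0,T;V')$ because $\ell$ and $\|f\|_*$ belong to $L^2(0,T)$.

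\subsubsection{Estimates}
Given an $\ep$-solution with $\ep\in[0,1]$, set
\[
e=\Phi(\ff)+\frac\ep2\|\rho\|_V^2,\qquad m=\bar w,
\]
and note that $1+\|\ff\|^2+\|w\|_*^2\le c\,e$. Since $\rho=\beta(\cdot,\ff)$, convexity gives $\Phi(\ff)\le\Phi(\psi)+(\ff-\psi,\rho)$. Consequently, for a.e.\ $t$,
\begin{equation}\label{key}
e(t)\le\Phi(\psi)+\langle w(t)-\psi,\rho(t)\rangle\qquad\forall\,\psi\in H.
\end{equation}

\begin{lemma}\label{chain}
The function $e$ has an absolutely continuous representative on $[0,T]$. It satisfies $e'=\langle w',\rho\rangle$, and $e(s)\le\Phi(w(s))$ for every $s$ such that $w(s)\in H$.
\end{lemma}

\begin{proof}
Taking $\psi=0$ in \eqref{key} shows that $e\in L^1(0,T)$. Let $D_\tau$ be the forward difference quotient in time with step $\tau>0$. The convexity of $\Phi$ and of $\|\cdot\|_V^2$ gives, for a.e.\ $t\in(0,T-\tau)$,
\[
\langle D_\tau w(t),\rho(t)\rangle\le D_\tau e(t)\le\langle D_\tau w(t),\rho(t+\tau)\rangle.
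\]
As $\tau\to0$, both outer terms converge in $L^1_{\rm loc}(0,T)$ to $\langle w',\rho\rangle$, which belongs to $L^1(0,T)$. This function is therefore the distributional derivative of $e$.

Suppose that $e(s)-\Phi(w(s))>\delta>0$. Then \eqref{key} with $\psi=w(s)$ gives
\[
\delta\le\|w'\|_{L^2(0,T;V')}\,|t-s|^{1/2}\,\|\rho(t)\|_V\qquad\text{for a.e.\ $t$ near $s$}.
\]
This contradicts $\rho\in L^2(0,T;V)$, since $|t-s|^{-1}$ is not integrable.
\end{proof}

Two inequalities follow. Choosing the constants $\psi=m\pm1$ in \eqref{key}, we get
\begin{equation}\label{mean}
e+|\Omega||\bar\rho|\le\max_\pm\Phi(m\pm1)+\langle w,\rho-\bar\rho\rangle.
\end{equation}
Writing $e'=\langle w',\rho-\bar\rho\rangle+|\Omega|m'\bar\rho$ and using \eqref{P}, we get
\begin{equation}\label{en}
e'+\|\nabla\rho\|^2\le\|B\ff+f-\sigma w\|_*\|\nabla\rho\|+|\Omega||m'\bar\rho|.
\end{equation}

\begin{lemma}\label{bound}
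The mass $m$ does not depend on $\ep$, and
\begin{equation}\label{unif}
\max_{[0,T]}e+\|\rho\|_{L^2(0,T;V)}+\|w\|_{H^1(0,T;V')}\le N.
\end{equation}
\end{lemma}

\begin{proof}
Testing \eqref{P} with $1$ gives
\begin{equation}\label{mass}
m'+\sigma m=\bar f,\qquad m(0)=\bar\ff_0.
\end{equation}
So $m$ is independent of $\ep$, $|m|\le N$ and $|m'|\le N(1+\|f\|_*)$. By \eqref{mean} and \eqref{dual}, $|\bar\rho|\le N+c\sqrt e\,\|\nabla\rho\|$. We insert this in \eqref{en} and use Young's inequality to find
\begin{equation}\label{gron}
e'+\tfrac12\|\nabla\rho\|^2\le N\bigl(1+\ell^2+\|f\|_*^2\bigr)\,e.
\end{equation}
Since $e(0)\le\Phi(\ff_0)$ by Lemma~\ref{chain}, Gronwall's lemma bounds $e$ uniformly and $\|\nabla\rho\|$ in $L^2(0,T)$. Then $\bar\rho$ is bounded in $L^2(0,T)$, and \eqref{P} bounds $w'$.
\end{proof}

\begin{lemma}\label{comp}
For $i=1,2$, let $(w_i,\ff_i,\rho_i)$ be an $\ep_i$-solution, the initial data being possibly different. The difference $(w,\ff,\rho)$ of the two triples satisfies
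\begin{equation}\label{diff}
\dert\|w\|_*^2+c_0\|\ff\|^2\le\frac{\ell^2}{c_0}\|w\|_*^2+2|\Omega|\,\bar w\,\bar\rho+2(\ep_1+\ep_2)\|\rho_1\|_V\|\rho_2\|_V.
\end{equation}
\end{lemma}

\begin{proof}
Test the difference of the equations with $R^{-1}w$. By \eqref{dual} and $\sigma\ge0$,
\[
\frac12\dert\|w\|_*^2+\langle w,\rho\rangle-|\Omega|\,\bar w\,\bar\rho\le\ell\|\ff\|\|w\|_*\le\frac{c_0}2\|\ff\|^2+\frac{\ell^2}{2c_0}\|w\|_*^2.
\]
On the other hand, by (A3),
\[
\langle w,\rho\rangle=(\ff,\rho)+\langle\ep_1R\rho_1-\ep_2R\rho_2,\rho_1-\rho_2\rangle\ge c_0\|\ff\|^2-(\ep_1+\ep_2)\|\rho_1\|_V\|\rho_2\|_V.\qedhere
\]
\end{proof}

\subsubsection{Existence and uniqueness}\label{limit}
If the initial data in Lemma~\ref{comp} coincide, then $\bar w=0$ by Lemma~\ref{bound}. Gronwall's lemma and \eqref{unif} give
\begin{equation}\label{cauchy}
\|w_1-w_2\|_{C([0,T];V')}^2+\|\ff_1-\ff_2\|_{L^2(0,T;H)}^2\le N(\ep_1+\ep_2).
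\end{equation}
The case $\ep_1=\ep_2=0$ proves uniqueness.

Now let $(w_\ep,\ff_\ep,\rho_\ep)$ be the $\ep$-solutions, and let $\ep\downarrow0$. By \eqref{cauchy}, $\ff_\ep$ converges in $L^2(0,T;H)$ and $w_\ep$ converges in $C([0,T];V')$. They have the same limit $\ff$, because $\ep R\rho_\ep\to0$ in $L^2(0,T;V')$ by \eqref{unif}. Along a sequence we also have $\ff_\ep\to\ff$ a.e., $w_\ep'\rightharpoonup\ff_t$ in $L^2(0,T;V')$ and $\rho_\ep\rightharpoonup\rho$ in $L^2(0,T;V)$. Since $\rho_\ep=\beta(\cdot,\ff_\ep)\to\beta(\cdot,\ff)$ a.e., we have $\rho=\beta(\cdot,\ff)$. The differential equation in \eqref{P} is linear in $(w,\ff,\rho)$ and passes to the limit. Hence $(\ff,\ff,\rho)$ is a $0$-solution.

It remains to check the regularity. The bound on $e$ in \eqref{unif}, for $\ep=0$, gives $\ff\in L^\infty(0,T;H)$ and $F(\ff)\in L^\infty(0,T;L^1(\Omega))$. Also, $\mu=\rho-J\ast\ff\in L^2(0,T;V)$. Finally, at a.e.\ time, (A3) yields
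\[
c_0|\ff(x)-\ff(y)|\le|\rho(x)-\rho(y)|+|a(x)-a(y)|\,|\ff(y)|.
\]
Taking difference quotients in space, we obtain $\|\nabla\ff\|\le c(\|\nabla\rho\|+\|\ff\|)$. Thus $\ff\in L^2(0,T;V)$, and $\ff$ is a weak solution.

\subsubsection{Proof of the energy identity}\label{identity}
Recall that $L^2(0,T;V)\cap H^1(0,T;V')$ is contained in $C([0,T];H)$. So Fatou's lemma gives $\Phi(\ff(t))\le e(t)$ for every $t$, and Lemma~\ref{chain} gives the opposite inequality. Therefore
\[
\mathcal{E}(\ff)=e-\tfrac12(J\ast\ff,\ff)-C_0|\Omega|\qquad\text{on }[0,T].
\]
By symmetry, $D_\tau(J\ast\ff,\ff)=\langle D_\tau\ff,J\ast(\ff+\ff(\cdot+\tau))\rangle$, which converges in $L^1_{\rm loc}(0,T)$ to $2\langle\ff_t,J\ast\ff\rangle\in L^1(0,T)$. Hence $\mathcal{E}(\ff)$ is absolutely continuous, with derivative $\langle\ff_t,\rho-J\ast\ff\rangle=\langle\ff_t,\mu\rangle$. Taking $\psi=\mu$ in \eqref{wf} gives \eqref{EI}. This completes the proof of Theorem~\ref{main}.\qed

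\subsubsection{Proof of Proposition~\ref{cd}}
For a single weak solution, test \eqref{P} with $R^{-1}\ff$ and use \eqref{dual} and \eqref{mean}:
\[
\frac12\dert\|\ff\|_*^2+e+|\Omega||\bar\rho|\le\max_\pm\Phi(m\pm1)+\bigl(\ell\|\ff\|+\|f\|_*\bigr)\|\ff\|_*.
\]
Here $\ell\|\ff\|\|\ff\|_*\le e+c\,\ell^2\|\ff\|_*^2$. By \eqref{mass} and Gronwall's lemma, $\|\bar\rho\|_{L^1(0,T)}$ has a bound which depends on $\ff_0$ only through $\|\ff_0\|_*$. For two solutions, \eqref{mass} gives $|\bar\ff_1-\bar\ff_2|\le|\bar\ff_{1,0}-\bar\ff_{2,0}|$. The claim follows from Gronwall's lemma applied to \eqref{diff} with $\ep_1=\ep_2=0$.\qed

\section{Nonlocal CHBEG equation: Well-posedness}\label{secCHBEG}

\subsection{Assumptions and statement}
Weak solutions to \eqref{CHBEG}, \eqref{bc} are defined as in Definition~\ref{weak}, with $\lambda(\ff-h)$ in place of $\sigma(\ff-\ff^*)$. Their mass is not known in advance, and we use two further assumptions.
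\begin{description}
\item[(A5)] $0\le\lambda\in L^\infty(\Omega)$, $h\in H$, and $|F'|\le c(1+|F|)$ on $\R$.
\item[(A6)] For some $c>0$ and all $r,s\in\R$,
\[
F(s)\ge c^{-1}s^4-c,\qquad|F'(s)-F'(r)|\le c(1+s^2+r^2)|s-r|.
\]
\end{description}
Assumption (A5) follows from (H4), (I6) and (I7) of \cite{DG}, and (A6) is (I8) there. So the next result contains \cite[Theorems 3.2 and 3.3]{DG}.

\begin{theorem}\label{inp}
Assume (A1)--(A5), and let $\ff_0\in H$ with $F(\ff_0)\in L^1(\Omega)$. Then \eqref{CHBEG}, \eqref{bc} has a weak solution. Every weak solution satisfies $F(\ff)\in L^\infty(0,T;L^1(\Omega))$ and \eqref{EI}, with $\lambda(\ff-h)$ in place of $\sigma(\ff-\ff^*)$. If (A6) also holds, any two weak solutions satisfy
\begin{equation}\label{lip}
\max_{[0,T]}\|\ff_1-\ff_2\|_*\le N\|\ff_{1,0}-\ff_{2,0}\|_*.
\end{equation}
\end{theorem}

\subsection{Proof of Theorem~\ref{inp}}
In \eqref{P} take $\sigma=0$ and $f=g+\lambda h$. Replace $B\ff$ by $B\ff-\lambda\ff$, and increase $\ell$ by a constant accordingly. Of the preceding arguments, only those based on \eqref{mass} are affected.

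We first recover \eqref{unif}. By (A5) we have $|\beta|\le c\,G$, so $|\bar\rho|\le c\,e$. By convexity, $s\beta(x,s)\ge G(x,s)-G(x,0)\ge-c$, so $(\lambda\ff,\rho)\ge-c$. Lemma~\ref{chain} then gives
\[
e'+\|\nabla\rho\|^2\le\bigl(\ell\|\ff\|+\|f\|_*\bigr)\|\nabla\rho\|+c+c\|f\|_*\,e.
\]
This implies \eqref{gron}, and hence \eqref{unif}.

In particular, the scalar functions $\bar w_\ep$ are bounded in $H^1(0,T)$, so they converge uniformly along a sequence $\ep_n\downarrow0$. For the difference of the $\ep_n$- and $\ep_k$-solutions, the last two terms in \eqref{diff} therefore tend to zero in $L^1(0,T)$ as $n,k\to\infty$. Thus $w_{\ep_n}$ converges in $C([0,T];V')$ and $\ff_{\ep_n}$ in $L^2(0,T;H)$. The passage to the limit in Section~\ref{limit} and the argument of Section~\ref{identity} now apply unchanged.

Under (A6), two weak solutions are bounded by $N$ in $L^\infty(0,T;L^4(\Omega))$. Their difference thus satisfies $|\bar\rho|\le c\mint(1+\ff_1^2+\ff_2^2)|\ff|\le N\|\ff\|$. As $w=\ff$, it follows that $2|\Omega|\,\bar w\,\bar\rho\le c_0\|\ff\|^2+N\|\ff\|_*^2$, and \eqref{diff} gives \eqref{lip}.\qed

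\section{Nonlocal CHO and CHBEG equations: The global attractors}\label{secGA}

Assume (A1)--(A3), let $g=0$, and let $u\in L^\infty(\Omega)^d$ be independent of time. We consider two cases.
\begin{description}
\item[(a)] Equation \eqref{CHO}, with $\sigma>0$ and $F(s)/s^2\to\infty$ as $|s|\to\infty$.
\item[(b)] Equation \eqref{CHBEG}, with $F(s)=\frac14(s^2-1)^2$, (A5) and $\bar\lambda>0$.
\end{description}

\begin{remark}
Case (a) includes the setting of \cite[Theorem 4.1]{DG}, and case (b) corresponds to \cite[Theorem 5.1]{DG}. The statement of the latter does not list (A3) or $\bar\lambda>0$, but its proof uses both. If $\lambda=0$, mass is conserved and no bounded set is absorbing.
\end{remark}

In both cases the solutions define a semigroup $S(t)$ on $\Y=\{\psi\in H:F(\psi)\in L^1(\Omega)\}$. As in \cite{DG}, the metric of $\Y$ is
\[
d(\psi_1,\psi_2)=\|\psi_1-\psi_2\|+\Bigl|\mint F(\psi_1)-\mint F(\psi_2)\Bigr|^{1/2}.
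\]
A subset of $\Y$ is bounded if and only if $\Phi$ is bounded on it. Convergence in $\Y$ means convergence in $H$ together with convergence of $\Phi$.

\subsection{Bounded absorbing sets}

\begin{proposition}\label{abs}
In cases (a) and (b) there is $r>0$ such that $K_r=\{\psi\in H:\Phi(\psi)\le r\}$ absorbs every bounded subset of $\Y$.
\end{proposition}

\begin{proof}
We claim that, for initial data in a given bounded set, there is $t_0$ such that
\begin{equation}\label{late}
|m|\le c,\qquad|m'\bar\rho|\le c\,(e+|\bar\rho|)\qquad\text{for }t\ge t_0.
\end{equation}
In case (a) this follows from $m(t)=\ff^*+(\bar\ff_0-\ff^*)\exp(-\sigma t)$.

In case (b), the second bound holds because $|m'|\le c(1+\|\ff\|)\le c\,e^{1/4}$ and $|\bar\rho|\le c\,e^{3/4}$. For the first one, set $v=\ff-m$ and observe, as in \cite{CFM,DG}, that
\[
(\ff^3,v)=(\ff^3-m^3,v)=\mint v^2(v^2+3mv+3m^2)\ge\frac18\mint(v^4+m^2v^2).
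\]
Testing the equation with $R^{-1}v$ and with $1$ gives
\[
\frac12\dert\|v\|_*^2+\frac18\mint(v^4+m^2v^2)\le c(1+|m|+\|v\|)\|v\|,\qquad m'+\bar\lambda m=\overline{\lambda(h-v)}.
\]
In the first relation, $c|m|\|v\|\le\frac18m^2\|v\|^2+c$. The second gives $(m^2)'+\bar\lambda m^2\le c(1+\|v\|^2)$. Hence $y=\|v\|_*^2+m^2$ satisfies
\[
y'+\bar\lambda y\le c(1+\|v\|^2)-\frac14\mint v^4\le c,
\]
which proves the claim.

For $t\ge t_0$, \eqref{mean} now gives $e+|\bar\rho|\le c(1+\|\ff\|\|\nabla\rho\|)$. Together with \eqref{en} and \eqref{late}, this yields
\[
e'+e+\|\nabla\rho\|^2\le c+c(1+\|\ff\|)\|\nabla\rho\|.
\]
Since $G$ is superquadratic, we obtain $e'+e\le c(1+\|\ff\|^2)\le\frac12e+c$. The value $e(t_0)$ is bounded by \eqref{unif}, so Gronwall's lemma concludes the proof.
\end{proof}

\subsection{Global attractors}

\begin{theorem}
In cases (a) and (b), $(\Y,S(t))$ has a connected global attractor.
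\end{theorem}

\begin{proof}
Each $K_r$ is convex, bounded and closed in $H$. It is therefore compact and connected in $V'$, and $\Phi$ is lower semicontinuous for convergence in $V'$. We show that, for $t>0$, the map $S(t)$ is continuous from $(K_r,\|\cdot\|_*)$ to $\Y$. This is a form of the energy method of Ball \cite{Ba}, which is also used in \cite{DG,FG}.

Let $\ff_n(0)\to\ff(0)$ in $(K_r,\|\cdot\|_*)$, and fix $T>t$. By Proposition~\ref{cd} or \eqref{lip}, $\ff_n\to\ff$ in $C([0,T];V')$. By \eqref{key},
\[
|e_n-e|\le\|\ff_n-\ff\|_*\bigl(\|\rho_n\|_V+\|\rho\|_V\bigr),
\]
so $e_n\to e$ in $L^1(0,T)$. By \eqref{gron} and \eqref{unif}, the functions $s\mapsto e_n(s)-Ns$ are nonincreasing for a suitable $N$. As $e$ is continuous, it follows that $e_n(t)\to e(t)$. By (A3) and lower semicontinuity,
\[
\frac{c_0}4\|\ff_n(t)-\ff(t)\|^2\le e_n(t)+e(t)-2\Phi\Bigl(\frac{\ff_n(t)+\ff(t)}2\Bigr)\to0.
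\]
This proves the asserted continuity. In particular, $S(t)$ is continuous on $\Y$.

Let $K$ be the absorbing set of Proposition~\ref{abs}, and choose $t_1>0$ such that $S(t)K\subset K$ for $t\ge t_1$. Then $S(s')K\subset S(s)K$ whenever $s'\ge s+t_1$. The sets $S(nt_1)K$, $n\ge1$, thus form a decreasing sequence of compact, connected, absorbing subsets of $\Y$. Their intersection $\mathcal A$ is nonempty, compact and connected. Every neighborhood of $\mathcal A$ contains one of them, so $\mathcal A$ attracts bounded sets. Finally, by compactness and continuity, $S(t)\mathcal A=\bigcap_nS(t+nt_1)K=\mathcal A$ for all $t\ge0$.
\end{proof}

\end{document}
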